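\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Opq}{\mathrm{O}_{p,q}}

\begin{document}

\title[Completing the square]{Hyperbolic Hubbard-Stratonovich
transformation by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fyodorov, Wei and Zirnbauer showed that the $\Opq$-invariant
Hubbard-Stratonovich transformation holds when the components of the
Pruisken-Sch\"afer domain are counted with alternating signs. We give
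a short proof that never looks at the boundary of the domain. The
domain is swept out by linear spaces on which the signed integrand is
a polynomial times a Gaussian. After completing the square on each of
them, one explicit deformation leads to a flat Gaussian integral. We
also obtain the normalization constant and prove that the signs are
unique.
\end{abstract}

\maketitle

\section{Introduction}

The description of disordered electrons by non-compact non-linear
sigma models goes back to Wegner \cite{weg}, Sch\"afer and Wegner
\cite{sw}, and Pruisken and Sch\"afer \cite{ps}. Its traditional
derivation writes $\e^{-\Tr A^2}$ as an integral of $\e^{-\Tr R^2 -
2\ii\Tr AR}$ over matrices $R$. For spinless systems with
time-reversal symmetry, the natural space for both $A$ and $R$ is
\[
  \Q = \{ R \in \mathbb{R}^{n\times n} : R = sR^\tp s \}, \qquad
  s = \diag(\mathrm{Id}_p, -\mathrm{Id}_q), \quad n = p+q,
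\]
with $p,q \ge 1$. The group $\Opq = \{g : g^\tp s g = s\}$ acts on
$\Q$ by conjugation.

The form $\Tr R^2$ is indefinite on $\Q$, so one cannot integrate over
the whole space. Pruisken and Sch\"afer kept only the matrices that
$\Opq$ can diagonalize. Their domain has a boundary, which obstructs
the shift $R \to R - \ii A$; see \cite{zirn}. Wei and Fyodorov
\cite{wf} conjectured that the identity nevertheless holds if suitable
signs are inserted, and Fyodorov, Wei and Zirnbauer \cite{fwz} proved
this. Here we show that their theorem follows from a partial shift, by
the component of $A$ that commutes with the spectral projector on the
space-like eigenvectors of $R$.

\subsection{Statement of result}

Let $D$ be the set of matrices $R = g\lambda g^{-1}$ with $g\in\Opq$,
$\lambda = \diag(\lambda_1,\ldots,\lambda_n)$ real, and $\lambda_i \ne
\lambda_j$ whenever $i \le p < j$. The form $v^\tp s v$ is positive on
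the eigenspaces of $\lambda_1,\ldots,\lambda_p$ (called space-like)
and negative on the others (time-like). List the eigenvalues in
decreasing order and record their types by $\bullet$ and $\circ$,
respectively. This gives a word $\sigma$, and $D$ is the disjoint
union of the $\binom{n}{p}$ sets $D_\sigma$ on which the word is
fixed. Put
\begin{equation}\label{eq:sgn}
  \sgn(\sigma) = \operatorname{sign} \prod_{i\le p<j}
  (\lambda_i - \lambda_j).
\end{equation}
This is the parity of the number of adjacent exchanges that turn
$\sigma$ into $\bullet\cdots\bullet\circ\cdots\circ$. We use the
measure and the cutoff of \cite{fwz},
\[
  |dR| = \prod_{i\le j} dR_{ij}, \qquad
  \chi_\varepsilon(R) = \e^{-\frac{\varepsilon}{2}\Tr(sR-Rs)^2}.
\]

\begin{thm}\label{thm}
Let $C_{p,q} = \ii^{pq}\, 2^{n(n-1)/4}\, \pi^{-n(n+1)/4}$. For every
$A \in \Q$ with $As > 0$,
\begin{equation}\label{eq:main}
  C_{p,q} \lim_{\varepsilon\to 0+} \sum_\sigma \sgn(\sigma)
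  \int_{D_\sigma} \e^{-\Tr R^2 - 2\ii\Tr AR}\,
  \chi_\varepsilon(R)\,|dR| = \e^{-\Tr A^2}.
\end{equation}
The signs and the constant are unique, up to reversing all of them
together.
\end{thm}

\begin{rem}
Uniqueness holds even if the cutoff is changed. Call a family of
measurable functions $\chi'_\varepsilon$ \emph{admissible} if it is
uniformly bounded, tends to $1$ pointwise on $D$, and makes the
integrals in \eqref{eq:main} absolutely convergent. We show that no
admissible cutoff allows other signs or another constant.
\end{rem}

Sect.~\ref{s:back} compares the argument with earlier ones, and
Sect.~\ref{s:calc} contains two elementary lemmas. Sect.~\ref{s:11}
illustrates the idea for $p=q=1$ and is not needed later. Formula
\eqref{eq:main} is proved in Sect.~\ref{s:pq}, and uniqueness in
Sect.~\ref{s:uniq}.

\section{Background}\label{s:back}

Two proofs of \eqref{eq:main} for general $p,q$ are known to us. The
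original one \cite{fwz} differentiates in $A$. It then describes the
boundaries of the $D_\sigma$ as a bundle over a space of Lorentzian
planes, orients them, and shows that their contributions vanish in the
limit.

The second, by M\"uller-Hill and Zirnbauer \cite{mhz}, covers general
non-compact symmetry groups and is the closest to ours. We take from
it the parametrization of Sect.~\ref{s:par}, the interpretation of
$\sgn(\sigma)$ as the sign of a Jacobian, and the aim of deforming to
a Euclidean domain. In \cite{mhz} the boundary is made accessible by
root space decompositions, a triangulation of the Weyl chamber and
four reparametrizations. Further pieces are attached to close the
domain, and the result is deformed in the presence of the cutoff.

We avoid these constructions by doing the linear integrations first.
This order was used in explicit low-dimensional computations in
\cite[Sect.~4.4]{fwz} and \cite{wf}. It also appears for the
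Sch\"afer-Wegner domain in \cite{zirn}, together with the use of
Stokes' theorem for a holomorphic form. The new point is that, for all
$p$ and $q$, it produces Gaussian decay in the remaining variables,
and that this decay survives a simple deformation. That step was
suggested by the resemblance to the Gaussian Thom form of Mathai and
Quillen \cite{mq}, though none of their results is used.

Uniqueness of the signs is asserted in \cite{fwz} without a separate
argument. The choice of all signs positive was ruled out in low
dimensions in \cite{fyo,wf}.

\section{Basics from calculus}\label{s:calc}

The first lemma is Cauchy's theorem in several variables. A prime
denotes the matrix of derivatives with respect to $u$.

\begin{lem}\label{l:stokes}
Let $f$ be entire on $\mathbb{C}^d$, and let $(t,u)\mapsto\Psi_t(u)$
be a smooth map $[0,1]\times\mathbb{R}^d\to\mathbb{C}^d$. Suppose
that, for some $c,C>0$ and uniformly in $t$, we have $f(\Psi_t(u)) =
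O(\e^{-c|u|^2})$ and all first derivatives of $\Psi$ are
$O(\e^{C|u|})$. Then $\int f(\Psi_t)\det\Psi_t'\,du$ has the same
value at $t=0$ and at $t=1$.
\end{lem}

\begin{proof}
The form $f\,dz_1\wedge\cdots\wedge dz_d$ is closed. Apply Stokes'
theorem to its pullback on $[0,1]\times\{|u|\le r\}$. The side $|u|=r$
contributes $O(r^{d-1}\e^{dCr-cr^2})$, which tends to zero as
$r\to\infty$.
\end{proof}

The second lemma serves only to remove the cutoff.

\begin{lem}\label{l:gauss}
On $\mathbb{R}^k$ let $F$ be a polynomial of degree at most $m$, $Q$ a
positive definite quadratic form, and $\ell$ a real linear form. Then,
for every vector $v \neq 0$,
\[
  \Big|\int F\,\e^{-Q-2\ii\ell}\,dx\Big| \le
  K \exp\Big(-\frac{\ell(v)^2}{2Q(v)}\Big) \int |F|\,\e^{-Q}\,dx,
\]
where $K$ depends only on $k$ and $m$.
\end{lem}

\begin{proof}
After a linear change of variables, $Q(x)=|x|^2$ and $\ell(x) =
\xi\cdot x$, so that $\ell(v)^2/Q(v)\le|\xi|^2$. The integral on the
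left equals $\e^{-|\xi|^2}\tilde F(\xi)$, where $\tilde F(\xi) = \int
F(x-\ii\xi)\,\e^{-|x|^2}dx$ is a polynomial depending linearly on $F$.
On the finite-dimensional space of polynomials of degree at most $m$,
the seminorm $\sup_\xi \e^{-|\xi|^2/2}|\tilde F(\xi)|$ is bounded by a
multiple of the norm $\int|F|\,\e^{-|x|^2}dx$.
\end{proof}

\section{The case of $\mathrm{O}_{1,1}$-symmetry}\label{s:11}

The following is a version of the calculation in
\cite[Sect.~4.4]{fwz}. For $p=q=1$ the points of $D$ are
\[
  R = m\,\mathrm{Id} + r\begin{pmatrix} \cosh 2y & \sinh 2y \\
  -\sinh 2y & -\cosh 2y \end{pmatrix}, \qquad r \neq 0,
\]
and $\sgn(\sigma)|dR| = 4r\,dm\,dr\,dy$. The sign has turned $|r|$
into the polynomial $r$. Take $A = as$ with $a>0$, omit the cutoff,
and integrate over $m$ and $r$ at fixed $y$:
\[
  \int \e^{-2m^2-2r^2-4\ii ar\cosh 2y}\,4r\,dm\,dr
  = -\ii\pi\,\e^{-\Tr A^2}\,\e^{-2b^2}\,\frac{db}{dy},
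  \qquad b = a\sinh 2y.
\]
The desired factor $\e^{-\Tr A^2}$ has appeared, multiplied by a
Gaussian in $b$. Integration over $y$ gives $C_{1,1}^{-1}\e^{-\Tr
A^2}$. In general, $b$ will be the off-diagonal part of a conjugate of
$A$, and a deformation will replace the final substitution $y\mapsto
b$.

\section{The general case of $\Opq$-symmetry}\label{s:pq}

Write $\|M\|^2 = \Tr M^\tp M$ and $d = \dim\Q$. Every $R\in\Q$ splits
as $R_+ + R_-$, where $R_+$ is block-diagonal and symmetric, while
$R_-$ is block-off-diagonal and skew. Thus $\Q = \Q_+\oplus\Q_-$ and
\[
  \Tr R^2 = \|R_+\|^2 - \|R_-\|^2, \qquad
  \chi_\varepsilon(R) = \e^{-2\varepsilon\|R_-\|^2}.
\]
Since $\Tr R^2\ge0$ on $D$, we have for $0<\varepsilon\le1$
\begin{equation}\label{eq:abs}
  \e^{-\Tr R^2}\chi_\varepsilon(R)
  = \e^{-(1-\varepsilon)\Tr R^2-\varepsilon\|R\|^2}
  \le \e^{-\varepsilon\|R\|^2} \qquad (R\in D).
\end{equation}
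In particular the integrals in \eqref{eq:main} converge absolutely.
Fix $A$, and let $\alpha>0$ be the least eigenvalue of the positive
definite matrix $sA = s(As)s$.

\subsection{Parametrization of the domain}\label{s:par}

Consider the real symmetric matrices
\[
  X = \begin{pmatrix} X_1&0\\0&X_2\end{pmatrix}\in\Q_+, \qquad
  Y = \begin{pmatrix} 0&Z\\Z^\tp&0\end{pmatrix},
\]
and let $\pp$ be the space of all such $Y$. Because $sYs=-Y$, the
spectrum of $Y$ is symmetric about zero and $\e^Y\in\Opq$. We identify
$\Q_+\times\pp$ with $\Q$ by $(X,Y)\mapsto X+sY$. This fixes the
measure $dX\,dY$ and the sign of all Jacobians below. Define
\[
  \Phi(X,Y) = \e^{-Y}X\e^{Y}, \qquad
  \Delta(X) = \det(Z\mapsto X_1Z-ZX_2).
\]
The function $\Delta$ is a polynomial. It equals $\prod_{i\le
p<j}(\lambda_i-\lambda_j)$, where the $\lambda_i$ are the eigenvalues
of $X_1$ and the $\lambda_j$ those of $X_2$.

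The map $\Phi$ is a bijection from $\{\Delta\ne0\}$ to $D$. It is onto
because every $g\in\Opq$ has a polar decomposition $g=\e^{-Y}k$ with
$Y\in\pp$ and $k\in\mathrm{O}_p\times\mathrm{O}_q$. It is one-to-one
because $\e^{-Y}s\,\e^{Y} = \e^{-2Y}s$ acts as $+1$ on the space-like
and as $-1$ on the time-like eigenspaces of $R=\Phi(X,Y)$. Hence $R$
determines $Y$, and then $X$.

The differential of $\Phi$ is
\[
  \delta\Phi = \e^{-Y}\big(\delta X+[X,\theta]\big)\e^{Y}, \qquad
  \theta = (\delta\e^{Y})\e^{-Y}
  = \int_0^1 \e^{\tau\ad Y}\delta Y\,d\tau.
\]
Conjugation by $\e^{-Y}$ has determinant one on $\Q$, since it
preserves $\Tr R^2$ and is connected to the identity. The
off-diagonal part of $\theta$ is $L_Y\delta Y$, where $L_Y =
\int_0^1\cosh(\tau\ad Y)\,d\tau$ is a symmetric operator on $\pp$ with
eigenvalues in $[1,\e^{2\|Y\|}]$. So the off-diagonal part of $\delta
X+[X,\theta]$ is $[X,L_Y\delta Y]$, which does not involve $\delta X$.
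The differential is therefore block-triangular, and the Jacobian of
$\Phi$ is
\begin{equation}\label{eq:jac}
  J(X,Y) = \Delta(X)\det L_Y, \qquad
  1\le\det L_Y\le\e^{2pq\|Y\|}.
\end{equation}
It follows that $\Phi$ maps $\{\Delta\neq0\}$ diffeomorphically onto
$D$, and that the $D_\sigma$ are open cones. By \eqref{eq:sgn},
$\sgn(\sigma)|J| = J$. The signed sum in \eqref{eq:main} thus equals
$\int_\pp G_\varepsilon(Y)\,dY$, where
\[
  G_\varepsilon(Y) = \int_{\Q_+} \e^{-\Tr X^2-2\ii\Tr XB}\,
  \chi_\varepsilon(\Phi(X,Y))\,J(X,Y)\,dX, \qquad
  B = \e^{Y}A\,\e^{-Y}.
\]
This inner integral also converges for $\varepsilon=0$. Note that
$B\in\Q$ and
\begin{equation}\label{eq:B}
  sB = \e^{-Y}(sA)\,\e^{-Y}.
\end{equation}

\subsection{Removing the cutoff}\label{s:cut}

We claim that
\begin{equation}\label{eq:lim}
  \lim_{\varepsilon\to0+}\int_\pp G_\varepsilon(Y)\,dY
  = \int_\pp G_0(Y)\,dY.
\end{equation}
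Apply Lemma~\ref{l:gauss} on $\Q_+$ with $F = J(\cdot,Y)$, $v=s$, and
\[
  Q(X) = \|X\|^2+2\varepsilon\|\Phi(X,Y)_-\|^2, \qquad
  \ell(X) = \Tr XB.
\]
Put $\rho = \Tr\e^{-2Y} = \Tr\cosh2Y \ge \|Y\|$. Then
$\ell(s)\ge\alpha\rho$ by \eqref{eq:B}, and $Q(s)\le
n+2\varepsilon\rho^2$ because $\Phi(s,Y)=\e^{-2Y}s$. With $c =
\alpha^2/(2n+4)$ we obtain
\[
  |G_\varepsilon(Y)| \le K\,\e^{-c\min(\rho^2,\,1/\varepsilon)}
  \int_{\Q_+}|J|\,\e^{-Q}\,dX.
\]
By \eqref{eq:abs}, the region $\rho^2>1/\varepsilon$ contributes at
most
\[
  K\e^{-c/\varepsilon}\int_D\e^{-\varepsilon\|R\|^2}|dR|
  = O(\varepsilon^{-d/2}\e^{-c/\varepsilon}) \longrightarrow 0.
\]
On the remaining region, $Q(X)\ge\|X\|^2$ and \eqref{eq:jac} bound
$|G_\varepsilon(Y)|$ by a fixed multiple of
$\e^{-c\|Y\|^2+2pq\|Y\|}$. Since $G_\varepsilon\to G_0$ pointwise,
dominated convergence gives \eqref{eq:lim}.

\subsection{Completing the square}

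We have $\Tr XB = \Tr XB_+$, and $J$ is polynomial in $X$. Hence we
may shift $X\to X-\ii B_+$ in the Gaussian integral $G_0(Y)$. Using
$\Tr A^2 = \Tr B^2 = \|B_+\|^2-\|B_-\|^2$, we get
\[
  G_0(Y) = \e^{-\Tr A^2}\int_{\Q_+}
  \e^{-\|X\|^2-\|B_-\|^2}\,J(X-\ii B_+,Y)\,dX.
\]
Now extend $\Phi$ complex-linearly in $X$, and define a map into the
complexification of $\Q$ by
\[
  \Psi_1(X,Y) = \Phi(X-\ii B_+,Y)+\ii A
  = \e^{-Y}(X+\ii B_-)\,\e^{Y}.
\]
The first expression shows that $\det\Psi_1' = J(X-\ii B_+,Y)$,
because the shear $(X,Y)\mapsto(X-\ii B_+(Y),Y)$ has Jacobian one. The
second shows that $\Tr\Psi_1^2 = \|X\|^2+\|B_-\|^2$. Therefore
\begin{equation}\label{eq:shifted}
  \int_\pp G_0(Y)\,dY = \e^{-\Tr A^2}\int_\pp\int_{\Q_+}
  \e^{-\Tr\Psi_1^2}\det\Psi_1'\;dX\,dY.
\end{equation}

\subsection{Deformation to a flat Gaussian}

For $0\le t\le1$ put
\[
  \Psi_t(X,Y) = \e^{-tY}(X+\ii b_t)\,\e^{tY}, \qquad
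  b_t = tB_- - (1-t)\,sY \in \Q_-.
\]
Conjugation does not affect the trace, so
\begin{equation}\label{eq:trace}
  \Tr\Psi_t^2 = \|X\|^2+\|b_t\|^2.
\end{equation}
To bound $b_t$ from below, pair it with $-sY$. Take an orthonormal
eigenbasis $v_k$ of $-Y$, with eigenvalues $y_k$. By \eqref{eq:B},
\[
  \Tr(-sY)^\tp B_- = -\Tr YsB
  = \sum_k (v_k^\tp sA\,v_k)\,y_k\e^{2y_k}
  \ge \frac{\alpha}{2}\|Y\|^2-\Tr sA.
\]
Here we used that $y\,\e^{2y}$ is at least $y^2$ for $y\ge0$ and at
least $-1$ for $y<0$, and that $\sum_{y_k>0}y_k^2=\frac12\|Y\|^2$.
With $\kappa=\min(1,\alpha/2)$, the Cauchy-Schwarz inequality now
gives
\[
  \|Y\|\,\|b_t\| \ge \Tr(-sY)^\tp b_t \ge \kappa\|Y\|^2-\Tr sA.
\]
Thus $\|b_t\|\ge\frac\kappa2\|Y\|$ for large $Y$, uniformly in $t$. By
\eqref{eq:trace}, $\e^{-\Tr\Psi_t^2}$ has uniform Gaussian decay in
$(X,Y)$. The first derivatives of $\Psi$ grow at most exponentially.
So Lemma~\ref{l:stokes}, with $f(R) = \e^{-\Tr R^2}$, lets us replace
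$\Psi_1$ in \eqref{eq:shifted} by the linear map $\Psi_0 = X-\ii sY$.
Its Jacobian is $(-\ii)^{pq}$, and the double integral becomes
\[
  (-\ii)^{pq}\int\e^{-\|X\|^2-\|Y\|^2}dX\,dY
  = (-\ii)^{pq}\,\pi^{n/2}(\pi/2)^{n(n-1)/4} = C_{p,q}^{-1}.
\]
Together with \eqref{eq:lim} and \eqref{eq:shifted}, this proves
\eqref{eq:main}. \qed

\begin{rem}
The theorem as stated in \cite{fwz} leaves the cutoff free. If one
chooses $\e^{-\varepsilon\|Y\|^2}$, viewed as a function on $D$, then
the signed sum is $\int\e^{-\varepsilon\|Y\|^2}G_0(Y)\,dY$, and $G_0$
is integrable by the last two subsections. For this choice
Lemma~\ref{l:gauss} and Sect.~\ref{s:cut} can be omitted.
\end{rem}

\section{Uniqueness of the signs}\label{s:uniq}

Suppose that \eqref{eq:main} also holds with a constant $C'$, signs
$\sgn'$ and an admissible cutoff. Let $w$ be the function on $D$ that
takes the value
\[
  w_\sigma = C_{p,q}\sgn(\sigma)-C'\sgn'(\sigma)
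\]
on $D_\sigma$. We must show that $w=0$. The idea is to test $w$
against a wave packet that moves to infinity inside $D_\sigma$. For
$\phi\in C_c^\infty(\Q)$ write $\hat\phi(R) =
\int\phi(A)\,\e^{-2\ii\Tr AR}|dA|$. This is a Schwartz function, since
the pairing $\Tr AR$ is non-degenerate.

\subsection{Passing to test functions}

Let $F_k(A)$ be the difference of the left-hand sides of the two
identities, taken at $\varepsilon=1/k$ before the limit. The $F_k$ are
continuous and tend to zero pointwise on the open cone $As>0$. By
Baire's theorem they are uniformly bounded on some non-empty open
subset $U$ of this cone. For $\phi\in C_c^\infty(U)$ we then have
$\int F_k\,\phi\,|dA|\to0$. By Fubini's theorem and dominated
convergence, this says that
\[
  \int_D w(R)\,\e^{-\Tr R^2}\hat\phi(R)\,|dR| = 0.
\]
Replacing $\phi$ by its derivatives, we may insert any polynomial in
$R$ into this integral.

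Let $\mu(R) = (\mu_1\ge\cdots\ge\mu_n)$ be the ordered eigenvalues of
$R\in D$. Push the finite complex measure $w\hat\phi\,|dR|$ forward by
$\mu$ and symmetrize over permutations, obtaining a measure $\nu$ on
$\mathbb{R}^n$. Symmetric polynomials in $\mu(R)$ are polynomials in
$R$, so all moments of $\e^{-|\mu|^2}\nu$ vanish. The Fourier
transform of this measure is entire, hence zero, and so $\nu=0$.
Consequently
\begin{equation}\label{eq:test}
  \int_D w(R)\,f(\mu(R))\,\hat\phi(R)\,|dR| = 0
\end{equation}
for every bounded continuous $f$ and every $\phi\in C_c^\infty(U)$.

\subsection{Isolating one component}

Fix $\sigma$ and $A_0\in U$. Diagonalizing the forms $sA_0>0$ and $s$
simultaneously gives $A_0 = gag^{-1}$ with $g\in\Opq$ and $a =
\diag(a_1,\ldots,a_n)$. With the same $g$, choose $R_0 = g\lambda
g^{-1}\in D_\sigma$ with distinct eigenvalues. Let $\gamma$ be the
permutation with $\mu_k(R_0)=\lambda_{\gamma(k)}$, and put
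\[
  h(R) = \sum\nolimits_k a_{\gamma(k)}\,\mu_k(R)-\Tr A_0R
  \qquad (R\in D).
\]
By first-order perturbation theory for simple eigenvalues,
$h(R_0+H)=O(\|H\|^2)$ as $H\to0$. Since $h$ is positively homogeneous
of degree one, $h(tR_0+H)\to0$ for each fixed $H$ as $t\to+\infty$.
Moreover $tR_0+H$ lies in the open cone $D_\sigma$ for large $t$.

Take $\psi\in C_c^\infty(U-A_0)$ with $\psi(0)\ne0$, and use
\eqref{eq:test} with
\[
  \phi(A) = \psi(A-A_0)\,\e^{2\ii t\Tr(A-A_0)R_0}, \qquad
  f(\mu) = \e^{2\ii\sum_k a_{\gamma(k)}\mu_k}.
\]
As $\hat\phi(R) = \e^{-2\ii\Tr A_0R}\,\hat\psi(R-tR_0)$, the
substitution $R = tR_0+H$ and dominated convergence give
\[
  0 = \int_D w(R)\,\e^{2\ii h(R)}\,\hat\psi(R-tR_0)\,|dR|
  \;\longrightarrow\; w_\sigma\int_\Q\hat\psi(H)\,|dH|
  \qquad (t\to+\infty).
\]
By Fourier inversion the last integral is a non-zero multiple of
$\psi(0)$. Hence $w_\sigma=0$ for every $\sigma$, which means that
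$(C',\sgn') = \pm(C_{p,q},\sgn)$. Theorem~\ref{thm} is proved. \qed

\begin{thebibliography}{9}

\bibitem{weg} F.~Wegner, \emph{The mobility edge problem: continuous
symmetry and a conjecture}, Z. Phys. B \textbf{35} (1979), 207.

\bibitem{sw} L.~Sch\"afer and F.~Wegner, \emph{Disordered system with
$n$ orbitals per site: Lagrange formulation, hyperbolic symmetry, and
Goldstone modes}, Z. Phys. B \textbf{38} (1980), 113.

\bibitem{ps} A.M.M.~Pruisken and L.~Sch\"afer, \emph{The Anderson
model for electron localisation: non-linear $\sigma$ model, asymptotic
gauge invariance}, Nucl. Phys. B \textbf{200} (1982), 20.

\bibitem{zirn} M.R.~Zirnbauer, \emph{The supersymmetry method of
random matrix theory}, arXiv:math-ph/0404057.

\bibitem{wf} Y.~Wei and Y.V.~Fyodorov, \emph{A conjecture on
Hubbard-Stratonovich transformations for the Pruisken-Sch\"afer
parameterisations of real hyperbolic domains}, arXiv:math-ph/0703001.

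\bibitem{fwz} Y.V.~Fyodorov, Y.~Wei and M.R.~Zirnbauer,
\emph{Hyperbolic Hubbard-Stratonovich transformation made rigorous},
J. Math. Phys. \textbf{49} (2008), 053507; arXiv:0801.4960.

\bibitem{mhz} J.~M\"uller-Hill and M.R.~Zirnbauer, \emph{Equivalence
of domains for hyperbolic Hubbard-Stratonovich transformations},
J. Math. Phys. \textbf{52} (2011), 053506; arXiv:1011.1389.

\bibitem{mq} V.~Mathai and D.~Quillen, \emph{Superconnections, Thom
classes, and equivariant differential forms}, Topology \textbf{25}
(1986), 85.

\bibitem{fyo} Y.V.~Fyodorov, \emph{On Hubbard-Stratonovich
transformations over hyperbolic domains}, arXiv:math-ph/0409014.

\end{thebibliography}

\end{document}
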